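\documentclass{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bS}{\mathbf{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Modulational instability in the Whitham equation: a short proof]
{A short proof of the modulational instability\\ criterion for the Whitham equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hur and Johnson that the sign of an explicit
index decides whether a small periodic traveling wave of the Whitham equation is
modulationally unstable or spectrally stable on the whole line. We write the Bloch
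eigenvalue problem as a bounded self-adjoint pencil in which the mean mode is
nonresonant. This leads to a $2\times2$ matrix, and the index is read off from a single
entry. Instability then follows from Rouch\'e's theorem, and stability from counting the
negative directions of three quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns small periodic traveling waves of the {\em Whitham equation}
\begin{equation}\label{E:physical}
\partial_tu+\sqrt{gd}\,\alpha(-id\partial_x)\partial_xu
+\frac32\sqrt{\frac gd}\,u\partial_xu=0,
\qquad \alpha(\xi)=\sqrt{\frac{\tanh\xi}{\xi}}.
\end{equation}
The unknown $u(x,t)$ is the elevation of the surface of a layer of water of depth $d$,
under gravity $g$. Whitham \cite{W74} obtained \eqref{E:physical} by inserting the exact
phase speed of linear water waves into the Korteweg-de Vries equation.

One reason to keep the exact phase speed is the discovery, by Benjamin and Feir \cite{BF}
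and by Whitham \cite{W67}, that Stokes waves which are short enough relative to the depth
are unstable to slow modulations; see \cite{BM,NS,BMV} for proofs. The Korteweg-de Vries
equation misses this effect. Hur and Johnson showed that \eqref{E:physical} captures it.

\begin{theorem}[Hur and Johnson \cite{HJ}]\label{thm:main}
Let $\kappa>0$ and
\begin{equation}\label{def:Gamma}
\Gamma(k)=3\alpha(k)-2\alpha(2k)-1+k\alpha'(k).
\end{equation}
The $2\pi/\kappa$-periodic traveling waves of \eqref{E:physical} of sufficiently small,
nonzero amplitude are
\begin{itemize}
\item[(i)] spectrally unstable to long wavelength perturbations if $\Gamma(d\kappa)<0$;
\item[(ii)] spectrally stable to all square integrable perturbations if $\Gamma(d\kappa)>0$.
\end{itemize}
\end{theorem}

The waves are described in Section~\ref{sec:existence}, and the notions of stability in
Section~\ref{sec:stability}. Numerically, $\Gamma$ changes sign once, from positive to
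negative, near $1.146$ \cite{HJ}; we neither use nor prove this. Our purpose is to give a
simpler, self-contained proof of Theorem~\ref{thm:main}.

\medskip

The earlier proofs known to us start from the triple eigenvalue of the linearized
operator at the origin. In \cite{HJ} (see also \cite{BHJ}) one finds a basis of the
generalized kernel, expands a $3\times3$ matrix in the amplitude $a$ and the Floquet
exponent $\tau$, and extracts $\Gamma$ from the discriminant of a cubic by computer
algebra. The infinitely many remaining eigenvalues are treated through their Krein
signatures. Maspero and Radakovic \cite{MR}, following \cite{BMV}, construct the
$3\times3$ matrix by a symplectic version of Kato's transformation theory and then block
diagonalize it. They obtain a complete picture near the origin, including the figure
eight, which Kaushik and Deconinck \cite{KD} extend to other nonlinearities.

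Here we avoid the three-dimensional spectral subspace altogether. The proof rests on
three observations.

First, if we write the eigenvalue as $i\tau\nu$ and divide the equation by
$\partial_z+i\tau$, we get a bounded operator which is analytic through $\tau=0$. For the
relevant values of $\nu$ it is invertible on the mean mode, so that only the two modes
$e^{\pm iz}$ are critical.

Second, reflection and translation symmetry fix the form of the resulting $2\times2$
matrix. Only its off-diagonal entry has to be computed at order $a^2$. That entry is a sum
of two terms, and their sum is a positive multiple of $\Gamma$.

Third, a short lemma about quadratic forms excludes all unstable eigenvalues at once,
whether small or large. No eigenvalue needs to be followed as $a$ varies.

\medskip

The tools themselves are familiar. A Lyapunov-Schmidt reduction of the Bloch problem was
used for Stokes waves in \cite{NS}, and the scaling of the eigenvalue by $\tau$ appears in
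\cite{HJ}, after the reduction to a cubic. Inverting $\partial_z+i\tau$ and counting
negative directions is the basis of the index theory in \cite{HK}. Lemma~\ref{lem:forms}
is an elementary case of the principle, going back to Pontryagin and Krein, that the
inertia of a self-adjoint pencil at real points limits its nonreal eigenvalues; see
\cite{KM,NN}. Our contribution is to combine these tools so that almost nothing is left
to compute.

\subsection*{Notation}
We write $L^2_{2\pi}$ and $H^1_{2\pi}$ for the usual spaces of $2\pi$-periodic functions
of $z$. The inner product $\langle\cdot,\cdot\rangle$ of $L^2_{2\pi}$ is normalized so that
the $e^{inz}$ are orthonormal, and $\widehat f_n=\langle f,e^{inz}\rangle$. We put
$D=-i\partial_z$. All constants, and all smallness conditions on $a$, may depend on $\kappa$.

\section{Small periodic traveling waves}\label{sec:existence}

Measuring $x$, $t$ and $u$ in units of $d$, $\sqrt{d/g}$ and $4d/3$ turns
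\eqref{E:physical} into
\begin{equation}\label{E:whitham}
\partial_tu+\alpha(-i\partial_x)\partial_xu+\partial_x(u^2)=0
\end{equation}
and the wave number $\kappa$ into $d\kappa$. We therefore work with \eqref{E:whitham} and
$\Gamma(\kappa)$. Fix $\kappa>0$ and let
\[
m(\xi)=\alpha(\kappa\xi),\qquad \Omega(\xi)=\xi(m(1)-m(\xi)),\qquad
\nu_0=\Omega'(1)=-\kappa\alpha'(\kappa).
\]
The function $\tanh\xi/\xi$ is holomorphic, bounded and free of zeros for
$|\operatorname{Im}\xi|<1$. Hence $m$ is bounded and holomorphic in a strip about the real
axis. It is also even, with $m(0)=1$ and $m(\xi)\to0$ as $\xi\to\pm\infty$.

\begin{lemma}[Convexity]\label{lem:convex}
We have $\Omega''>0$ on $(0,\infty)$. Consequently $m$ is strictly decreasing on
$[0,\infty)$, the numbers $\nu_0$ and $p_0:=\frac12\Omega''(1)$ are positive, and
\begin{equation}\label{def:G}
G(\xi):=\Omega(\xi)-\nu_0(\xi-1)>0\qquad\text{for }\xi\geq0,\ \xi\neq1.
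\end{equation}
\end{lemma}

\begin{proof}
Let $h=\tanh\xi$ and $f=\xi\alpha(\xi)=\sqrt{\xi h}$. For $\xi>0$ we have $h''<0$, so
\[
\frac{f''}{f}=\frac{h''}{2h}-\frac14\Big(\frac1\xi-\frac{h'}{h}\Big)^2<0,
\]
and $\Omega''(\xi)=-\kappa f''(\kappa\xi)>0$. Since $\Omega(0)=0$, the quotient
$\Omega(\xi)/\xi$ is strictly increasing. Since $\Omega(1)=0$, inequality \eqref{def:G}
says that $\Omega$ lies above its tangent at $1$. Finally, $\nu_0=G(0)$.
\end{proof}

A function $u=w(z)$, $z=\kappa(x-ct)$, solves \eqref{E:whitham} when $(c-m(D))w-w^2$ is
constant. The Galilean shift $(w,c)\mapsto(w+b,c+2b)$, $b\in\R$, preserves this property.
It does not change $c-2w$, and so it does not change the linearized operator below. We may
thus assume that $w$ has mean zero and solve
\begin{equation}\label{E:profile}
(c-m(D))w=\Pi(w^2),\qquad \Pi f=f-\widehat f_0.
\end{equation}
The next result is known \cite{EK}. We include the usual argument \cite{CR}.

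\begin{proposition}[The waves]\label{prop:waves}
For small $a\in\R$ there is a solution $(w,c)\in H^1_{2\pi}\times\R$ of \eqref{E:profile},
analytic in $a$, such that $w$ is real and even, $\widehat w_0=0$, $\widehat w_{\pm1}=a/2$, and
\begin{equation}\label{E:stokes}
w=a\cos z+\frac{a^2\cos2z}{2(m(1)-m(2))}+O(a^3),\qquad c=m(1)+O(a^2).
\end{equation}
Every solution near $(0,m(1))$ with $w\neq0$ real, even and of mean zero is of this form.
\end{proposition}

\begin{proof}
Let $Y$ be the closed real span of $\cos nz$, $n\geq2$, in the algebra $H^1_{2\pi}$. By
Lemma~\ref{lem:convex}, $m(1)-m(D)$ is invertible on $Y$. For $w=a(\cos z+\psi)$ with
$\psi\in Y$ and $a\neq0$, equation \eqref{E:profile} reads
\[
(c-m(D))(\cos z+\psi)-a\Pi\big((\cos z+\psi)^2\big)=0.
\]
This holds at $(\psi,c,a)=(0,m(1),0)$, where the derivative in $(\psi,c)$ is the isomorphism
$(\psi_1,c_1)\mapsto(m(1)-m(D))\psi_1+c_1\cos z$ from $Y\times\R$ to $Y\oplus\R\cos z$. The
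implicit function theorem gives a locally unique analytic solution. Its first derivatives in
$a$ satisfy $(m(1)-m(D))\psi_1+c_1\cos z=\frac12\cos2z$, which is \eqref{E:stokes}.

If $w=a\cos z+f$, $f\in Y$, is any small solution with $c$ near $m(1)$, then the $Y$
component of \eqref{E:profile} gives $\|f\|\leq C(|a|+\|f\|)^2$, so $\|f\|=O(a^2)$. Thus
$\psi=f/a$ is small and local uniqueness applies.
\end{proof}

These waves, together with their translates and Galilean shifts, are the waves of
Theorem~\ref{thm:main}.

\section{Instability and stability}\label{sec:stability}

From now on $w$ and $c$ are as in Proposition~\ref{prop:waves}. In the moving frame, the
linearization of \eqref{E:whitham} about $w$ is $\partial_tv=\kappa\cL v$, where
\[
\cL=\partial_z(c-m(D)-2w)
\]
acts in $L^2(\R)$ with domain $H^1(\R)$. For $|\tau|\leq1/2$, the {\em Bloch operator}
\[
\cL_\tau=i(D+\tau)\cH_\tau,\qquad \cH_\tau=c-m(D+\tau)-2w,
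\]
acts in $L^2_{2\pi}$ with domain $H^1_{2\pi}$. The wave is {\em spectrally stable} to square
integrable perturbations if the spectrum of $\cL$ does not meet the open right half plane.
It is {\em spectrally unstable to long wavelength perturbations} if $\cL_\tau$ has an
eigenvalue with positive real part, close to the origin, for arbitrarily small $\tau\neq0$.
We recall the standard link between $\cL$ and $\cL_\tau$.

\begin{lemma}[Bloch decomposition]\label{lem:bloch}
Let $|a|$ be small. Every eigenvalue of $\cL_\tau$ lies in the spectrum of $\cL$. If the
eigenvalues of $\cL_\tau$ are purely imaginary for all $0<\tau\leq1/2$, then the spectrum of
$\cL$ is purely imaginary.
\end{lemma}

\begin{proof}
The Bloch transform $v\mapsto\sum_n\widehat v(n+\tau)e^{inz}$ identifies $L^2(\R)$ and $H^1(\R)$
with the square integrable functions of $\tau\in[-1/2,1/2]$ with values in $L^2_{2\pi}$ and
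$H^1_{2\pi}$. It turns $\cL$ into multiplication by the norm continuous family
$\cL_\tau:H^1_{2\pi}\to L^2_{2\pi}$. An eigenfunction of one $\cL_\tau$, multiplied by the
indicator of a short interval containing $\tau$, is an approximate eigenfunction of $\cL$.
This proves the first claim.

At $a=0$ the operator $\cL_\tau-1$ has the symbol $i\Omega(n+\tau)-1$, whose modulus is
comparable to $1+|n|$. So $\cL_\tau-1:H^1_{2\pi}\to L^2_{2\pi}$ is invertible for all $\tau$
when $|a|$ is small, and the inverse is compact on $L^2_{2\pi}$ and norm continuous in $\tau$.
Hence the spectrum of $\cL_\tau$ consists of isolated eigenvalues of finite multiplicity, and
these vary continuously with $\tau$ \cite[IV.3.5]{Kato}. The hypothesis therefore extends to
$\tau=0$ by continuity, and to $\tau<0$ by complex conjugation. For $\mu\notin i\R$ the
inverses $(\cL_\tau-\mu)^{-1}$ then exist for all $\tau$. They are uniformly bounded because
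$[-1/2,1/2]$ is compact, and so $\cL-\mu$ is invertible.
\end{proof}

\subsection{The Bloch operators as self-adjoint pencils}\label{sec:pencil}

For $\tau\neq0$,
\begin{equation}\label{E:pencil}
\cL_\tau-i\tau\nu=i(D+\tau)\,\cT(\nu,\tau,a),\qquad
\cT:=\cH_\tau-\nu\cK_\tau,\qquad \cK_\tau:=\tau(D+\tau)^{-1}.
\end{equation}
Thus $i\tau\nu$ is an eigenvalue of $\cL_\tau$ exactly when $\cT$ has a null vector in
$H^1_{2\pi}$, and this eigenvalue is purely imaginary exactly when $\nu$ is real.

The multiplier $\cK_\tau$ equals $1$ on constants and $\tau/(n+\tau)$ on $e^{inz}$, $n\neq0$.
It therefore extends analytically to $\tau=0$, and $\cK_0f=\widehat f_0$. Hence $\cT$ is an
analytic function of $(\nu,\tau,a)$ with values in the bounded operators, on $L^2_{2\pi}$ as
well as on $H^1_{2\pi}$. On $L^2_{2\pi}$, both $\cH_\tau$ and $\cK_\tau$ are self-adjoint. At
$a=0$ we have $\cT e^{inz}=t_ne^{inz}$, where
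\begin{equation}\label{def:t}
t_n(\nu)=\frac{\Omega(n+\tau)-\nu\tau}{n+\tau};\qquad\text{in particular,}\quad
t_0(\nu)=m(1)-m(\tau)-\nu.
\end{equation}
Moreover,
\begin{equation}\label{E:perturb}
\cT(\nu,\tau,a)-\cT(\nu,\tau,0)=c-m(1)-2w
\end{equation}
has norm $O(a)$ and does not depend on $\nu$ or $\tau$.

The following lemma will rule out nonreal $\nu$.

\begin{lemma}[Three quadratic forms]\label{lem:forms}
Let $\cH$ and $\cK$ be bounded self-adjoint operators on a complex Hilbert space, and let
$\nu_-<0<\nu_+$. Suppose that $\cH$ is negative definite on a two-dimensional subspace $F$, and
that $\cH-\nu_\pm\cK$ is positive definite on a subspace $E_\pm$ of codimension one. Then
$\cH-\nu\cK$ is injective for every nonreal $\nu$.
\end{lemma}

\begin{proof}
Suppose that $\cH v=\nu\cK v$ with $v\neq0$ and $\nu\notin\R$. The numbers
$\langle\cH v,v\rangle$ and $\langle\cK v,v\rangle$ are real, so both vanish. Choose a nonzero
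$f\in F$ orthogonal to $\cK v$, and hence to $\cH v$. Then the forms
$q_\pm(h)=\langle(\cH-\nu_\pm\cK)h,h\rangle$ satisfy
\[
q_\pm(v)=0\qquad\text{and}\qquad q_\pm(f+\zeta v)=q_\pm(f)\quad\text{for all }\zeta\in\mathbb C.
\]
The first identity shows that $v\notin E_\pm$, so $f+\zeta_\pm v\in E_\pm$ for some $\zeta_\pm$.
The second then gives $q_\pm(f)\geq0$. But $\langle\cH f,f\rangle$ is negative, and it is a
convex combination of $q_-(f)$ and $q_+(f)$. This is a contradiction.
\end{proof}

\subsection{Reduction to two modes}\label{sec:reduction}

Let $P$ be the orthogonal projection onto the span of $e^{iz}$ and $e^{-iz}$, and let $Q=1-P$.
Let $\nu$ range over the disc $|\nu-\nu_0|\leq\nu_0$, which contains $0$ and $\nu_0$. At
$\tau=a=0$, the operator $Q\cT Q$ is diagonal with entries
\[
t_0=m(1)-1-\nu\qquad\text{and}\qquad t_n=m(1)-m(n),\quad|n|\geq2.
\]
These are bounded away from zero, because $m$ is strictly decreasing and
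$\operatorname{Re}\nu\geq0$. So for small $\tau$ and $a$ the operator $Q\cT Q$ is invertible on
the range of $Q$, and the Schur complement
\begin{equation}\label{def:S}
\bS=P\cT P-P\cT Q\,(Q\cT Q)^{-1}\,Q\cT P
\end{equation}
is a $2\times2$ matrix, analytic in $(\nu,\tau,a)$. By block elimination, $\cT$ is invertible if
$\det\bS\neq0$, and $P$ maps the kernel of $\cT$ bijectively onto that of $\bS$. All of this
holds both in $L^2_{2\pi}$ and in $H^1_{2\pi}$, with the same $\bS$.

\begin{lemma}[The determinant]\label{lem:det}
We have $\det\bS=\tau^2\Delta(\nu,\tau,a)$, where $\Delta$ is analytic,
$\Delta(\nu,0,0)=-(\nu-\nu_0)^2$, and
\begin{equation}\label{E:Delta}
\Delta=-(\nu-\nu_0)^2+p_0^2\tau^2+2p_0\beta a^2+O(\rho^3)
\end{equation}
as $\rho:=|\nu-\nu_0|+|\tau|+|a|\to0$. The constant $\beta$, given by \eqref{def:beta} below, is a
positive multiple of $\Gamma(\kappa)$.
\end{lemma}

\begin{proof}
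Since $w$ and $m$ are even, the matrix of $\cT$ in the basis $e^{inz}$ is symmetric, and it is
unchanged when $\tau$ and both indices change sign. The Schur complement inherits both
properties. Suppressing $\nu$ and $a$, we may therefore write
\[
\bS=\begin{pmatrix}A(\tau)&B(\tau)\\ B(\tau)&A(-\tau)\end{pmatrix},\qquad B(-\tau)=B(\tau).
\]
Differentiating \eqref{E:profile} gives $\cH_0w'=0$, and clearly $\cK_0w'=0$. So at $\tau=0$ the
matrix $\bS$ annihilates $Pw'=-a\sin z$. This means that $A(0)=B(0)$, for $a\neq0$ and by
continuity for $a=0$. Splitting $A-B$ into its even and odd parts, we get
\[
A(\pm\tau)=B+\tau^2p\pm\tau r
\]
with $p$ and $r$ analytic, and even in $\tau$. Hence $\det\bS=\tau^2\Delta$, where
\begin{equation}\label{E:exact}
\Delta=2Bp+\tau^2p^2-r^2.
\end{equation}

It remains to find the leading terms of $p$, $r$ and $B$. By \eqref{E:stokes},
\begin{equation}\label{E:coupling}
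Q\cT e^{\pm iz}=-a(1+e^{\pm2iz})+O(a^2).
\end{equation}
Likewise $P\cT Q=O(a)$, and $P\cT P=\operatorname{diag}(t_1,t_{-1})+O(a^2)$. Thus $B=O(a^2)$ and
$\tau^2p+\tau r=t_1+O(a^2)$, where each error is $a^2$ times an analytic function. Now
\[
t_1=\frac{G(1+\tau)-(\nu-\nu_0)\tau}{1+\tau}=-(\nu-\nu_0)\tau+(p_0+\nu-\nu_0)\tau^2+O(\tau^3),
\]
and comparing even and odd parts in $\tau$ gives
\begin{equation}\label{E:pr}
r=-(\nu-\nu_0)+O(\tau^2+a^2),\qquad p=p_0+O(\rho).
\end{equation}
In particular, $\Delta(\nu,0,0)=-(\nu-\nu_0)^2$.

Finally, $(Q\cT Q)^{-1}=\operatorname{diag}(1/t_n)+O(a)$, and the two functions
$1+e^{\pm2iz}$ in \eqref{E:coupling} have only the constant mode in common. So \eqref{def:S}
gives $B=-2\widehat w_2-a^2/t_0+O(a^3)$. By \eqref{E:stokes} and \eqref{def:t}, this is
$B=\beta a^2+O(a^2\rho)$, with
\begin{equation}\label{def:beta}
\begin{aligned}
\beta&=\frac1{1-m(1)+\nu_0}-\frac1{2(m(1)-m(2))}\\
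&=\frac{\Gamma(\kappa)}{2(m(1)-m(2))(1-m(1)+\nu_0)}.
\end{aligned}
\end{equation}
The denominator is positive by Lemma~\ref{lem:convex}. Inserting this and \eqref{E:pr} into
\eqref{E:exact} proves \eqref{E:Delta}.
\end{proof}

The two terms of $\beta$ are the contributions of the mean flow and of the second harmonic,
familiar from formal modulation theory \cite{W74}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of \textup{(i)}]
Here $\beta<0$. Let $a\neq0$ be small and $0<\tau\leq\sqrt{|\beta|/p_0}\,|a|$. Then
\[
\sigma:=\big(2p_0|\beta|a^2-p_0^2\tau^2\big)^{1/2}
\]
is comparable to $|a|$. On the circle $|\nu-\nu_0+i\sigma|=\sigma/2$, formula \eqref{E:Delta} gives
\[
-\Delta=(\nu-\nu_0)^2+\sigma^2+O(|a|^3),\qquad\text{while}\qquad
|(\nu-\nu_0)^2+\sigma^2|\geq\tfrac34\sigma^2.
\]
By Rouch\'e's theorem, $\Delta$ has a zero $\nu$ inside the circle. Then $i\tau\nu$ is an
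eigenvalue of $\cL_\tau$ of size $O(\tau)$, and its real part is
$-\tau\operatorname{Im}\nu>\tau\sigma/2>0$. By Lemma~\ref{lem:bloch} it lies in the spectrum of $\cL$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Here $\beta>0$. By Lemma~\ref{lem:bloch} and \eqref{E:pencil}, it suffices to verify the
hypotheses of Lemma~\ref{lem:forms} for $\cH_\tau$ and $\cK_\tau$, for all $0<\tau\leq1/2$ and all
$a$ in an interval about $0$ that does not depend on $\tau$. We take
\[
\nu_+=\nu_0\qquad\text{and}\qquad\nu_-=\nu_0(1-1/\tau).
\]
Put $\xi=|n+\tau|$. Since $\Omega$ is odd, \eqref{def:t} and \eqref{def:G} give
$t_n(0)=m(1)-m(\xi)$ and
\begin{equation}\label{E:signs}
t_n(\nu_+)=\frac{G(\xi)+\nu_0(|n|-1)}{\xi},\qquad
t_n(\nu_-)=\frac{G(\xi)+\nu_0(|n+1|-1)}{\xi}.
\end{equation}

{\em The form at $\nu_-$.} If $n=0$ or $n=-2$, then $\xi\in[0,1/2]\cup[3/2,2]$, where $G$ has a
positive minimum. If $n\geq1$ or $n\leq-3$, then $t_n(\nu_-)\geq\nu_0/3$. So $t_n(\nu_-)$ has a
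positive lower bound, uniformly for $n\neq-1$ and $0<\tau\leq1/2$. By \eqref{E:perturb},
$\cH_\tau-\nu_-\cK_\tau$ is positive definite on $\{\widehat f_{-1}=0\}$ for small $a$.

{\em The forms at $0$ and $\nu_+$.} By Lemma~\ref{lem:convex}, \eqref{def:t} and \eqref{E:signs},
\begin{itemize}
\item $t_n(0)$ is negative for $n=0,-1$ and positive otherwise;
\item $t_n(\nu_+)$ is negative for $n=0$ and positive otherwise.
\end{itemize}
So at $a=0$ the negative spectral subspaces of $\cT(0,\tau,a)=\cH_\tau$ and $\cT(\nu_+,\tau,a)$ have
dimensions two and one. This dimension is constant along a norm continuous path of invertible
self-adjoint operators, because the spectral projection is then norm continuous. We therefore
need only show that both operators are invertible for all $0<\tau\leq1/2$ and all small $a$.

By Lemma~\ref{lem:det}, $\Delta(0,0,0)=-\nu_0^2\neq0$ and
\begin{equation}\label{E:positive}
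\Delta(\nu_0,\tau,a)=p_0^2\tau^2+2p_0\beta a^2+O(\tau^3+|a|^3).
\end{equation}
Since $\beta>0$, there is $\tau_0>0$ such that neither $\Delta(0,\tau,a)$ nor $\Delta(\nu_0,\tau,a)$
vanishes for $0<\tau\leq\tau_0$ and $|a|\leq\tau_0$. Both operators are invertible there. For
$\tau_0\leq\tau\leq1/2$, the entries $t_n(0)$ and $t_n(\nu_+)$ are nonzero and continuous in $\tau$,
and they tend uniformly to $m(1)>0$ as $|n|\to\infty$. They are thus bounded away from zero, and
\eqref{E:perturb} gives invertibility for small $a$. This completes the proof.
\end{proof}

\section{Extensions}\label{sec:extensions}

The proof used only that $\alpha$ is real and even on $\R$, bounded and holomorphic in a strip
about $\R$, equal to $1$ at the origin and vanishing at infinity, and that $(\xi\alpha)''<0$ for
$\xi>0$. The criterion therefore holds for \eqref{E:whitham} with any such symbol. An example is
$\alpha(\xi)=(1+\xi^2)^{-s}$ with $0<s\leq1/2$, for which
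\[
(\xi\alpha)''=-2s\xi\,\big(3+(1-2s)\xi^2\big)(1+\xi^2)^{-s-2}.
\]

The same argument also identifies the unstable Floquet exponents. For the eigenvalues near the
origin, a finer result is in \cite{MR}; the statement below covers the whole spectrum of $\cL_\tau$.

\begin{proposition}[The unstable band]
Let $\Gamma(\kappa)<0$, $\theta=\sqrt{2|\beta|/p_0}$ and $0<\epsilon<1$. For small $a\neq0$, the
operator $\cL_\tau$ has an eigenvalue with positive real part if $0<\tau\leq(1-\epsilon)\theta|a|$,
and it has only purely imaginary eigenvalues if $(1+\epsilon)\theta|a|\leq\tau\leq1/2$.
\end{proposition}

\begin{proof}
In the first range $\sigma$ is comparable to $|a|$, so the proof of (i) applies. In the proof of
(ii), the sign of $\beta$ served only to make \eqref{E:positive} nonzero for $\tau\leq\tau_0$ as the
amplitude runs from $0$ to $a$. In the second range, \eqref{E:positive} is at least
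$p_0^2(1-(1+\epsilon)^{-2})\tau^2-C\tau^3$ along this path, which is positive if $\tau_0$ is small.
\end{proof}

\end{document}
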